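\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\supp}{supp}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathscr E}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp moduli of continuity]{Sharp moduli of continuity for\\
nonlocal nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

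\begin{document}

\begin{abstract}
We study locally bounded weak solutions to nonlocal porous medium and
fast diffusion equations whose tail is only integrable in time. We prove
an oscillation estimate governed by the spatial oscillation of the force
that the exterior values exert. As a consequence, all solutions are
H\"older continuous in space if and only if the kernel is H\"older
continuous off the diagonal. This covers the fractional Laplacian. For
measurable kernels we obtain a modulus which, up to a threshold power,
is optimal in space and in time, both at the zeros of the solution and
away from them.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Fix $q>0$, $s\in(0,1)$, $T>0$ and an open set $E\subset\R^N$. This paper
concerns the equation
\begin{equation}\label{eq}
 \partial_t\bigl(|u|^{q-1}u\bigr)+\mathscr Lu=0
 \qquad\text{in }E_T=E\times(0,T).
\end{equation}
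Here $\mathscr Lu(x,t)=\operatorname{P.V.}\int_{\R^N}
K(x,y,t)(u(x,t)-u(y,t))\dd y$, and $K$ is a measurable kernel with
\begin{equation}\label{kernel}
 C_o|x-y|^{-N-2s}\le K(x,y,t)=K(y,x,t)\le C_1|x-y|^{-N-2s}.
\end{equation}
The \emph{data} are $N,s,q,C_o,C_1$. We always write $v=|u|^{q-1}u$.

Our estimates are stated in the following setting, where $K_r(x)$ denotes
a ball and $M>0$:
\begin{equation}\label{setting}
 \begin{gathered}
 Q=K_R(\bar x)\times(T_1,T_2)\Subset E_T,\qquad |u|\le M\ \text{in }Q,
 \qquad \theta=M^{q-1},\qquad H=\theta\rho^{2s},\\
 K_\rho(x_o)\times(t_o-H,t_o)\subset K_{R/2}(\bar x)\times(T_1,T_2).
 \end{gathered}
\end{equation}
For $x\in K_{R/2}(\bar x)$ and $0<h\le H$, the \emph{exterior force} and
the \emph{tail profile} are
\[
 f(x,t)=\int_{\R^N\setminus K_R(\bar x)}K(x,y,t)u(y,t)\dd y,\qquad
 G(h)=\int_{t_o-h}^{t_o}\int_{\R^N\setminus K_R(\bar x)}
 \frac{|u(y,t)|}{|y-\bar x|^{N+2s}}\dd y\dd t .
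\]
Z.~Li \cite[Theorem 1.1]{Li} proved that locally bounded solutions are
continuous. For $\bar x=x_o$, with $M^q$ also dominating the tail over
$Q$, that estimate reads
\begin{equation}\label{Li}
 \osc_{K_r(x_o)\times(t_o-\theta r^{2s},t_o)}u
 \le CM\Bigl(\frac r\rho\Bigr)^{\beta_o/2}
 +CM\Bigl[M^{-q}G\bigl(H(r/\rho)^{\beta_o}\bigr)\Bigr]^{\min\{1,1/q\}}
\end{equation}
for some $\beta_o\in(0,s)$. We show that a function of time may be
subtracted from the exterior force at no cost, although the equation has
no such invariance when $q\ne1$. We also identify the time intervals over
which the remainder has to be integrated.

A positive function $\omega$ on an interval $(0,d]$ is called
\emph{$\alpha$-admissible} if $\omega$ is nondecreasing and
$r^{-\alpha}\omega(r)$ is nonincreasing. Solutions are identified with
their continuous representatives; continuity is obtained again in the
course of the proof.

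\begin{theorem}[Oscillation estimate]\label{main}
There exist $\alpha,\varepsilon_o\in(0,1)$, depending only on the data,
with the following property. Let $u$ be a locally bounded, local weak
solution to \eqref{eq}--\eqref{kernel}, and assume \eqref{setting}. Let
$F\in W^{1,1}(t_o-H,t_o)$ satisfy $|F|\le M^q$ and $F(t_o)=v(x_o,t_o)$.
Let $\omega$ be $\alpha$-admissible on $(0,\rho]$ with
$\omega(\rho)=M^q$, and define $h(r)\in(0,H]$ by
\begin{equation}\label{clock}
 \int_{t_o-h(r)}^{t_o}\max\{|F(t)|,\omega(r)\}^{\frac1q-1}\dd t=r^{2s}.
\end{equation}
If
\begin{equation}\label{hyp}
 \int_{t_o-h(r)}^{t_o}\|f(\cdot,t)-F'(t)\|_{L^\infty(K_r(x_o))}\dd t
 \le\varepsilon_o\,\omega(r)\qquad\text{for all }r\in(0,\rho],
\end{equation}
then, for all $r\in(0,\rho]$,
\begin{equation}\label{concl}
 |v(x,t)-F(t)|\le8\,\omega(r)\qquad\text{in }K_r(x_o)\times[t_o-h(r),t_o].
\end{equation}
\end{theorem}

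Neither the total variation of $F$ nor its modulus of continuity enters
the constants. We use two choices of $F$, and each leads to a sharp result.

The first choice is $F'=f(x_o,\cdot)$. Let $\sigma$ be $\alpha$-admissible
on $(0,1]$ with $\sigma(0+)=0$ and $\sigma(1)=1$, for instance
$\sigma(r)=r^\alpha$. Consider the condition
\begin{equation}\label{off}
 \begin{gathered}
 |K(x,y,t)-K(x',y,t)|\le\frac{L\,\sigma(|x-x'|/R)}{|y-\bar x|^{N+2s}}\\
 \text{for a.e. }x,x'\in K_{R/2}(\bar x),\ y\notin K_R(\bar x),\
 t\in(T_1,T_2).
 \end{gathered}
\end{equation}
We say that $K$ \emph{has modulus $\sigma$ off the diagonal} if, for every
ball $K_R(\bar x)$ and every $(T_1,T_2)\Subset(0,T)$, condition
\eqref{off} holds with some $L$. We say that $K$ is \emph{H\"older
continuous off the diagonal} if, for every such ball and interval, it
holds with some $L$ and some positive power in place of $\sigma$.

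\begin{theorem}[Spatial regularity is decided by the kernel]\label{space}
Let $K$ satisfy \eqref{kernel} in $\R^N\times\R^N\times(0,T)$, and let
$\sigma$ be as above. In \textup{(ii)} and \textup{(iii)}, ``solution''
means a locally bounded, local weak solution in $E_T$ for some open $E$.
\begin{enumerate}
\item[(i)] Let $u$ be a locally bounded, local weak solution. Assume
\eqref{setting}, \eqref{off}, and
$M^q\ge\esssup_Q|u|^q+C(1+L)\Tail(u;Q)$, where $C$ depends only on the
data. Then in $K_\rho(x_o)\times[t_o-H,t_o]$,
\begin{equation}\label{structure}
 \Bigl|v(x,t)-v(x_o,t_o)+\int_t^{t_o}f(x_o,\tau)\dd\tau\Bigr|
 \le8M^q\sigma\Bigl(\max\Bigl\{\frac{|x-x_o|}\rho,
 \Bigl(\frac{t_o-t}H\Bigr)^{1/3}\Bigr\}\Bigr).
\end{equation}
\item[(ii)] Every solution satisfies
$|v(x,t)-v(x',t)|=O(\sigma(|x-x'|))$, locally uniformly in $E_T$, if and
only if $K$ has modulus $\sigma$ off the diagonal.
\item[(iii)] Every solution is H\"older continuous in $x$, locally
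uniformly in $E_T$, if and only if $K$ is H\"older continuous off the
diagonal.
\end{enumerate}
\end{theorem}

\begin{remark}
The kernel of $(-\Delta)^s$ satisfies \eqref{off} with
$\sigma(r)=r^\alpha$. Hence locally bounded, signed solutions of the
fractional porous medium and fast diffusion equations are H\"older
continuous in space under the $L^1$ tail condition alone. When $\sigma$
is a power, \eqref{off} and \eqref{structure} show that
\[
 (x,t)\longmapsto v(x,t)-\int_{T_1}^tf(x,\tau)\dd\tau
\]
is locally H\"older continuous in $K_{R/2}(\bar x)\times(T_1,T_2)$. So $u$
is locally H\"older continuous there exactly when the time primitive of
$f$ is. In part (i), the kernel may be merely measurable on
$K_R(\bar x)\times K_R(\bar x)$.
\end{remark}

The second choice is a constant $F$. It requires no regularity of $K$.

\begin{theorem}[Optimal modulus for measurable kernels]\label{modulus}
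Put $\beta=\alpha/4$ and $C_*=2^{N+2s}C_1/\varepsilon_o$. Let $\Phi$ be
$\beta$-admissible on $(0,H]$ with $\Phi(H)=M^q$. For $|a|\le M^q$,
define $r(h)$ by
\[
 r(h)^{2s}=h\,\max\{|a|,\Phi(h)\}^{\frac1q-1}.
\]
\begin{enumerate}
\item[(i)] Let $u$ be a locally bounded, local weak solution. Assume
\eqref{setting}, $v(x_o,t_o)=a$, and $C_*G\le\Phi$. Then for $0<h\le H$
and $0<r\le\rho$,
\begin{gather}
 |v-a|\le8\Phi(h)\qquad\text{in }K_{r(h)}(x_o)\times[t_o-h,t_o],
 \label{mod-v}\\
 \osc_{K_r(x_o)\times(t_o-\theta r^{2s},t_o)}u
 \le CM\bigl[M^{-q}\Phi(\theta r^{2s})\bigr]^{\min\{1,1/q\}}.\label{mod-u}
\end{gather}
\item[(ii)] Let $C_o<C_1$, $M=\rho=1$, $|a|\le\frac12$ and $\Phi(0+)=0$.
There are a kernel and a solution satisfying all hypotheses of
\textup{(i)} such that, for all $h\in(0,1]$ and $|x-x_o|=r(h)$,
\[
 |v(x,t_o)-a|\ge c\,\Phi(h),\qquad |v(x_o,t_o-h)-a|\ge c\,\Phi(h).
\]
\end{enumerate}
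The constants $C,c>0$ depend only on the data.
\end{theorem}

\begin{remark}\label{least}
If $C_*G(H)\le M^q$, the smallest function allowed in part (i) is
\[
 \Phi_*(h)=\max\Bigl\{M^q(h/H)^\beta,\
 C_*\sup_{h\le h'\le H}(h/h')^\beta G(h')\Bigr\}.
\]
For $\mu\in(0,1)$, splitting the supremum at $h'=H(h/H)^\mu$ gives
\begin{equation}\label{split}
 \Phi_*(h)\le M^q(h/H)^{\beta(1-\mu)}+C_*G\bigl(H(h/H)^\mu\bigr).
\end{equation}
With $\mu$ small, \eqref{mod-u} yields an estimate of the form \eqref{Li}.
If $G(h)\asymp h^\delta$ with $\delta\le\beta$, then \eqref{mod-v} gives
$v$ the exponent $\delta$ in time. Its exponent in space is $2s\delta$
where $u\ne0$, and $2s\delta/(1+\delta(\frac1q-1))$ where $u=0$. By part
(ii), none of these can be raised.
\end{remark}

\begin{remark}
As usual for measurable kernels, $\alpha$ is not explicit. Our sharpness
statements concern admissible moduli, and we do not determine the best
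$\alpha$. Local boundedness is assumed, as in \cite{Li}; sufficient
conditions for it are given in \cite{DF}.
\end{remark}

\subsection{Novelty and Significance}
Continuity for nonlocal equations with a singular or degenerate time term
goes back to Athanasopoulos and Caffarelli \cite{AC}, and rough kernels
were treated in \cite{DQR}. For local solutions of \eqref{eq}, Kim, Lee
and Prasad \cite{KLP} proved H\"older continuity when the tail is bounded
in time. Tails in $L^{1+\varepsilon}$ were handled by Q.~Li, as reported
in \cite{Li}. For $L^1$ tails, Kassmann and Weidner
\cite[Example 5.2]{KW} showed that space-time H\"older estimates fail
already for $q=1$. Moduli of continuity at this endpoint were found by
Liao \cite{Liao} for the fractional $p$-Laplacian, by Z.~Li \cite{Li} for
\eqref{eq}, and by Savchenko, Skrypnik and Yevgenieva \cite{SSY} for
doubly nonlinear equations with $p\ne2$. These moduli involve the integral
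of the full tail, so they may decay arbitrarily slowly in space even if
the kernel is smooth.

When the time term is linear and the operator is regular, spatial gradient
estimates under $L^1$ tails are available; see \cite{DKLN,BLS}. In that
case a function of time can simply be subtracted from the solution. For
$q\ne1$ the subtraction changes the equation. To our knowledge, spatial
H\"older continuity under $L^1$ tails was not known for $q\ne1$, even for
the fractional Laplacian. Theorem~\ref{space} proves it and determines all
kernels for which it holds.

Theorem~\ref{modulus} sharpens \eqref{Li} for general kernels. The bound
for $v$ is linear in the tail for every $q$, the time interval has its
natural length, and the spatial scale adapts to the value of the solution.

\subsection{Method of proof}
Let $\varphi(b)=|b|^{1/q-1}b$. After localization, $w=v-F$ solves
\[
 \partial_tw+\mathscr L\varphi(w+F(t))=f-F'.
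\]
This equation degenerates at the level $w=-F(t)$, which may cross the
range of $w$ arbitrarily often. The alternative between ``near zero'' and
``away from zero'' used in \cite{KLP,Li} is therefore unavailable.
Moreover, testing with truncations of $u$ produces errors involving
$\int|F'|$. Testing with truncations of $w$ produces a cutoff error
containing $\varphi'$, which is unbounded if $q>1$.

We test instead with the \emph{rank} of $w(x,t)$ among the values of
$w(\cdot,t)$ above the truncation level. The resulting dissipation
controls the cutoff error using only the monotonicity of $\varphi$. This
gives a local comparison principle with functions of time,
Proposition~\ref{barrier}, whose constants do not depend on $q$. A single
oscillation argument then covers all regimes.

Several ingredients come from earlier work. Time-dependent levels that
absorb an $L^1$ tail are taken from \cite{KW,Liao,Li}. The positive mixed
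term in the nonlocal energy was exploited in \cite{CCV}. Lowering a level
at a rate given by the measure of a good set is Silvestre's idea \cite{S}
for equations in nondivergence form, where smooth barriers are available.
The convexity argument in Lemma~\ref{chain} follows Alt and Luckhaus
\cite{AL}. Our energy is a localized relative of Gini's mean difference,
and its use is in the spirit of rearrangement methods \cite{Ta,VV}.

\subsection{Definitions and notation}
We write $K_r=K_r(0)$, $b_\pm=\max\{\pm b,0\}$, and
\begin{gather*}
 \E_t(g,\phi)=\frac12\iint_{\R^N\times\R^N}
 (g(x)-g(y))(\phi(x)-\phi(y))K(x,y,t)\dd x\dd y,\\
 \mathsf T(t)=\int_{\R^N\setminus K_R(\bar x)}
 \frac{|u(y,t)|}{|y-\bar x|^{N+2s}}\dd y,\qquad
 \Tail(u;Q)=\int_{T_1}^{T_2}\mathsf T(t)\dd t .
\end{gather*}
Functions in $W^{s,2}_0(D)$ belong to $W^{s,2}(\R^N)$ and vanish outside
$D$. Generic constants $c,C$ depend only on the data unless we say
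otherwise. The notion of solution is that of \cite{Li}.

\begin{definition}
A measurable $u:\R^N\times(0,T)\to\R$ is a local weak solution to
\eqref{eq} if
$u\in C_{\loc}(0,T;L^{q+1}_{\loc}(E))\cap L^2_{\loc}(0,T;W^{s,2}_{\loc}(E))$
and the following holds for all $[t_1,t_2]\subset(0,T)$ and open
$D\Subset E$. The function $u(x,t)(1+|x|)^{-N-2s}$ is integrable on
$\R^N\times(t_1,t_2)$, and
\[
 \int_Dv\phi\dd x\Big|_{t_1}^{t_2}
 -\int_{t_1}^{t_2}\!\int_Dv\,\partial_t\phi\dd x\dd t
 +\int_{t_1}^{t_2}\E_t(u,\phi)\dd t=0
\]
for all
$\phi\in L^2(t_1,t_2;W_0^{s,2}(D))\cap W^{1,q+1}(t_1,t_2;L^{q+1}(D))$
with compact spatial support in $D$.
\end{definition}

Time slices always refer to the representative that is continuous with
values in $L^{q+1}_{\loc}$.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} contains elementary tools. The rank test function
is justified in Section~\ref{sec:energy}, and the comparison principle is
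proved in Section~\ref{sec:dg}. Section~\ref{sec:main} proves
Theorems~\ref{main} and \ref{modulus}(i), Section~\ref{sec:space} proves
Theorem~\ref{space}, and Section~\ref{sec:sharp} proves
Theorem~\ref{modulus}(ii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic inequalities}
Set $m=1/q$, $\gamma=\min\{1,m\}$ and $\Gamma=\max\{1,m\}$. Thus
$\varphi(b)=|b|^{m-1}b$ and $u=\varphi(v)$. We use the standard two-sided
bound
\begin{equation}\label{power}
 |\varphi(a)-\varphi(b)|\asymp|a-b|\,(|b|+|a-b|)^{m-1},\qquad a\ne b,
\end{equation}
whose constants depend only on $q$.

\begin{lemma}\label{alg}
There are $c_q\in(0,1)$ and $C_q>1$ such that, if $F\in\R$,
$\omega,d>0$, $|b|\le4\omega$ and $\kappa=\max\{|F|,\omega\}^{m-1}$, then
\[
 c_q\omega\kappa\min\{d^\gamma,d^\Gamma\}
 \le|\varphi(F+b\pm d\omega)-\varphi(F+b)|
 \le C_q\omega\kappa\max\{d^\gamma,d^\Gamma\}.
\]
\end{lemma}
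\begin{proof}
By \eqref{power}, the middle term is comparable to
$\Psi(d)=d\omega(|F+b|+d\omega)^{m-1}$. We have
$\gamma\le d\,\Psi'(d)/\Psi(d)\le\Gamma$. Also
$\Psi(1)\asymp\omega\kappa$, because
$|F+b|+\omega\asymp\max\{|F|,\omega\}$.
\end{proof}

\subsection{Localization}
Assume \eqref{setting} and put $D=K_{R/2}(\bar x)$. Since
$|x-y|\ge\frac12|y-\bar x|$ for $x\in D$ and $y\notin K_R(\bar x)$,
\begin{equation}\label{f-bound}
 \|f(\cdot,t)\|_{L^\infty(D)}\le2^{N+2s}C_1\mathsf T(t).
\end{equation}
If $\phi$ is supported in $D$, then
$\E_t(u,\phi)=\E_t(u\mathbf 1_{K_R(\bar x)},\phi)-\int f\phi\dd x$.
In Sections~\ref{sec:energy}--\ref{sec:main} we replace $u$ by
$u\mathbf 1_{K_R(\bar x)}$, keeping the original $f$, $\mathsf T$ and $G$.
Then $|u|\le M$ in $\R^N\times[T_1,T_2]$, $v\in C([T_1,T_2];L^1(\R^N))$,
and
\begin{equation}\label{weak}
 \int v\phi\dd x\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\E_t(u,\phi)\dd t
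 =\int_{t_1}^{t_2}\!\int f\phi\dd x\dd t
\end{equation}
for all $[t_1,t_2]\subset[T_1,T_2]$ and all bounded, time-independent
$\phi\in W^{s,2}(\R^N)$ with compact support in $D$.

\subsection{An iteration lemma}
The following is a special case of \cite[Lemma 6.1]{Gi}.

\begin{lemma}\label{iter}
Let $X\ge0$ be bounded on $[\rho_1,\rho_2]$ and let $A,\nu>0$. If
$X(r)\le\frac12X(r')+A(r'-r)^{-\nu}$ whenever $\rho_1\le r<r'\le\rho_2$,
then $X(\rho_1)\le C(\nu)A(\rho_2-\rho_1)^{-\nu}$.
\end{lemma}

\section{The energy estimate}\label{sec:energy}

In this section $\zeta:\R^N\to[0,1]$ is Lipschitz with compact support in
$D$, $[t_1,t_2]\subset[T_1,T_2]$, $k\in W^{1,1}(t_1,t_2)$, and
$w=v-k(t)$.

Call a measurable $p:\R^N\times(t_1,t_2)\to[0,2]$ \emph{ordered} if, for
each $t$, $p(\cdot,t)$ is a nondecreasing function of $v(\cdot,t)$. For
such $p$, at each time,
\[
 (u(x)-u(y))\bigl((p\zeta)(x)-(p\zeta)(y)\bigr)
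 \ge-2|u(x)-u(y)|\,|\zeta(x)-\zeta(y)|.
\]
The right-hand side is integrable against $K\dd x\dd y\dd t$. Hence
$\int_{t_1}^{t_2}\E_t(u,p\zeta)\dd t$ is well defined in
$(-\infty,\infty]$ without any smoothness of $p$. By Fatou's lemma,
\begin{equation}\label{lsc}
 \int_{t_1}^{t_2}\E_t(u,p\zeta)\dd t
 \le\liminf_{j\to\infty}\int_{t_1}^{t_2}\E_t(u,p_j\zeta)\dd t
 \quad\text{if $p_j,p$ are ordered and $p_j\to p$ a.e.}
\end{equation}

\begin{lemma}\label{chain}
Let $P:\R\to[0,2]$ be continuous and nondecreasing, and let $S'=P$. Then
\[
 \int S(w)\zeta\dd x\Big|_{t_1}^{t_2}
 +\int_{t_1}^{t_2}\E_t(u,P(w)\zeta)\dd t
 \le\int_{t_1}^{t_2}\!\int(f-k')P(w)\zeta\dd x\dd t .
\]
\end{lemma}
\begin{proof}
\textit{Step 1: $k=0$.} Suppose first that $b\mapsto P(|b|^{q-1}b)$ is
Lipschitz on $[-M,M]$. Then $\phi=P(v)\zeta$ is bounded and lies in
$L^2(t_1,t_2;W^{s,2}(\R^N))$. For a.e.\ $t\in(t_1+h,t_2)$, convexity of
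$S$ and \eqref{weak} give
\begin{align*}
 \int\bigl[S(v(t))-S(v(t-h))\bigr]\zeta\dd x
 &\le\int\bigl[v(t)-v(t-h)\bigr]\phi(t)\dd x\\
 &=\int_{t-h}^t\Bigl[\int f(\tau)\phi(t)\dd x
       -\E_\tau(u(\tau),\phi(t))\Bigr]\dd\tau .
\end{align*}
Divide by $h$, integrate over $t\in(t_1+h,t_2)$, and let $h\downarrow0$.
The left-hand side tends to $\int S(v)\zeta\dd x|_{t_1}^{t_2}$. On the
right, Fubini's theorem produces the averages
$\frac1h\int_\tau^{\tau+h}\phi(t)\mathbf 1_{(t_1+h,t_2)}(t)\dd t$. They
converge to $\phi$ in $L^2(t_1,t_2;W^{s,2})$, and boundedly a.e.\ along a
subsequence. This proves the claim for such $P$.

For general $P$, approximate $b\mapsto P(|b|^{q-1}b)$ uniformly on
$[-M,M]$ by nondecreasing Lipschitz functions with values in $[0,2]$, and
use \eqref{lsc}.

\smallskip\noindent\textit{Step 2: moving levels.} Let $\{\tau_i\}$ be a
partition of $[t_1,t_2]$. Apply Step 1 on $[\tau_i,\tau_{i+1}]$ with
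$P(\cdot-k(\tau_i))$, and add the identity
\begin{multline*}
 \int\bigl[S(v(\tau_{i+1})-k(\tau_{i+1}))
      -S(v(\tau_{i+1})-k(\tau_i))\bigr]\zeta\dd x\\
 =-\int_{\tau_i}^{\tau_{i+1}}k'(t)
      \int P(v(\tau_{i+1})-k(t))\zeta\dd x\dd t .
\end{multline*}
Sum over $i$ and let the mesh tend to zero. The terms with $S$ telescope.
The remaining terms pass to the limit by \eqref{lsc}, dominated
convergence, and the continuity of $k$ and of $t\mapsto v(t)\in L^1$.
\end{proof}

Let $\Theta$ be the Heaviside function with $\Theta(0)=\frac12$.

\begin{proposition}\label{energy}
Let $a>0$. Suppose that $w(\cdot,t_1)\le0$ a.e.\ on $\supp\zeta$, and that
$|\{w(\cdot,t)>0\}\cap\supp\zeta|\le a$ for all $t\in[t_1,t_2]$. Define
\begin{equation}\label{rank}
 p(x,t)=\mathbf 1_{\{w(x,t)>0\}}
 \Bigl(2-\frac1a\int\Theta\bigl(w(y,t)-w(x,t)\bigr)\zeta(y)\dd y\Bigr).
\end{equation}
Then $p$ is ordered, $1\le p\le2$ on $\{w>0\}$, and
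\[
 \int w_+(x,t_2)\zeta\dd x+\int_{t_1}^{t_2}\E_t(u,p\zeta)\dd t
 \le\int_{t_1}^{t_2}\!\int(f-k')p\zeta\dd x\dd t .
\]
\end{proposition}
\begin{proof}
The properties of $p$ are clear from \eqref{rank}. For $\epsilon>0$ let
$\Theta_\epsilon(b)=\min\{1,b_+/\epsilon\}$, and for $\lambda>0$ put
\[
 \mu(\lambda,t)=\int\Theta_\epsilon(w(y,t)-\lambda)\zeta(y)\dd y\in[0,a],
 \qquad
 \mathcal G(t)=\int_0^\infty\Bigl(2\mu-\frac{\mu^2}{2a}\Bigr)\dd\lambda .
\]
Then $\mathcal G(t_1)=0$ and
$\mathcal G(t)\ge\int_0^\infty\mu\dd\lambda\ge\int(w(t)-\epsilon)_+\zeta\dd x$.
Set
\begin{align*}
 S_t(b)&=\int_0^\infty\Bigl(2-\frac{\mu(\lambda,t)}a\Bigr)
        \Theta_\epsilon(b-\lambda)\dd\lambda,\\
 P_t(b)&=S_t'(b)=\frac1\epsilon\int_{b-\epsilon}^b
   \mathbf 1_{\{\lambda>0\}}\Bigl(2-\frac{\mu(\lambda,t)}a\Bigr)\dd\lambda .
\end{align*}
Since $\mu$ is nonincreasing in $\lambda$, the function $P_t:\R\to[0,2]$
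is continuous and nondecreasing. Concavity of
$\mu\mapsto2\mu-\mu^2/(2a)$ gives
\[
 \mathcal G(t')-\mathcal G(t)
 \le\int\bigl[S_t(w(t'))-S_t(w(t))\bigr]\zeta\dd x .
\]
Moreover,
$\|P_t-P_{t'}\|_\infty\le(a\epsilon)^{-1}\int|w(t)-w(t')|\zeta\dd x$.

Take a partition $\{\tau_i\}$ of $[t_1,t_2]$, apply Lemma~\ref{chain} with
$P_{\tau_i}$ on $[\tau_i,\tau_{i+1}]$, and sum. Letting the mesh tend to
zero and using \eqref{lsc}, we obtain
\[
 \int(w(t_2)-\epsilon)_+\zeta\dd x
 +\int_{t_1}^{t_2}\E_t(u,P_t(w)\zeta)\dd t
 \le\int_{t_1}^{t_2}\!\int(f-k')P_t(w)\zeta\dd x\dd t .
\]
For all real $b,b'$ we have
$\frac1\epsilon\int_{b-\epsilon}^b\Theta_\epsilon(b'-\lambda)\dd\lambda
\to\Theta(b'-b)$ as $\epsilon\downarrow0$. Therefore $P_t(w)\to p$
pointwise, and \eqref{lsc} completes the proof.
\end{proof}

\section{A De Giorgi lemma independent of the nonlinearity}\label{sec:dg}

The constants in this section depend only on $N,s,C_o,C_1$. We put
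$\chi=(1-s)/N$ and
\begin{align*}
 \mathcal F_r(U)&=\iint_{K_r\times K_r}
     \frac{|U(x)-U(y)|}{|x-y|^{N+2s-1}}\dd x\dd y,\\
 \mathcal D_r(U,p)&=\iint_{K_r\times K_r}
     \frac{|U(x)-U(y)|\,|p(x)-p(y)|}{|x-y|^{N+2s}}\dd x\dd y .
\end{align*}
The first quantity is the error created by a Lipschitz cutoff. The second
is the dissipation.

\subsection{Control of the cutoff error}

\begin{lemma}\label{flux}
Let $r\in[\frac12,1]$ and $a\in(0,|K_1|]$. Let $U:K_r\to[0,\delta]$ and
$p:K_r\to\R$ be measurable, with $|\{U>0\}|\le a$. Assume that, whenever
$U(x)>U(y)$,
\begin{equation}\label{rank-prop}
 p(x)-p(y)\ge\frac{|\{U(y)<U\le U(x)\}|}{2a},
 \qquad\text{and}\quad p(x)-p(y)\ge1\ \text{ if }U(y)=0 .
\end{equation}
Then, for every $\epsilon\in(0,1)$,
\[
 \mathcal F_r(U)\le2\epsilon\,\mathcal D_r(U,p)
      +C\epsilon^{-1/s}\delta\,a^{1+\chi}.
\]
\end{lemma}
\begin{proof}
Write $\mathcal D=\mathcal D_r(U,p)$. The pairs with
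$|x-y|\le\epsilon|p(x)-p(y)|$ contribute at most $\epsilon\mathcal D$ to
$\mathcal F_r(U)$. Let $\mathcal B$ be the contribution of the other
pairs. By symmetry it suffices to consider $U(x)>U(y)$. We write $y=x+z$
and
\[
 U(x)-U(y)=\int_0^\delta\mathbf 1_{\{U(y)\le\lambda<U(x)\}}\dd\lambda .
\]
Fix $z$ and $\lambda$. By \eqref{rank-prop}, every $x$ that contributes to
$\mathcal B$ belongs to
\[
 Z=\bigl\{x\in K_r:\ U(x)>\lambda,\quad
      |\{\lambda<U\le U(x)\}|\le2a|z|/\epsilon\bigr\}.
\]
If nonempty, $Z$ is a countable increasing union of sets
$\{\lambda<U\le U(x_i)\}$ with $x_i\in Z$. Hence
\[
 |Z|\le\min\bigl\{2a|z|/\epsilon,\,|\{U>\lambda\}|\bigr\}
    \le(2a|z|/\epsilon)^s|\{U>\lambda\}|^{1-s}.
\]
Since $|z|^{1-s-N}$ is integrable on $K_2$, H\"older's inequality in
$\lambda$ yields
\begin{equation}\label{bad}
 \mathcal B\le C\Bigl(\frac{a\delta}\epsilon\Bigr)^s
      \Bigl(\int_{K_r}U\dd x\Bigr)^{1-s}.
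\end{equation}

There is $c_N>0$ such that $|K_r\cap K_d(x)|\ge c_Nd^N$ for $x\in K_r$ and
$d\le1$. If $2a>c_N$, the lemma follows from \eqref{bad} and
$\int U\le a\delta$. Otherwise choose $d$ with $c_Nd^N=2a$. For each
$x\in K_r$, the function $U$ then vanishes on a subset of
$K_r\cap K_d(x)$ of measure at least $a$. The second condition in
\eqref{rank-prop} gives $\mathcal D\ge c\,a^{-2s/N}\int U$. Inserting this
in \eqref{bad} and using Young's inequality, we find
\[
 \mathcal B\le C\bigl(\epsilon^{-1}\delta a^{1+2\chi}\bigr)^s\mathcal D^{1-s}
 \le\epsilon\mathcal D+C\epsilon^{-1/s}\delta a^{1+2\chi}.
\]
As $a\le|K_1|$, this finishes the proof.
\end{proof}

\subsection{Comparison with a function of time}

\begin{proposition}\label{barrier}
There exist $c_o\in(0,1)$ and $\Lambda>1$ with the following property. Let
$K_\rho(x_o)\subset D$, $[t_1,t_2]\subset[T_1,T_2]$,
$k\in W^{1,1}(t_1,t_2)$, and let $\delta\in L^1(t_1,t_2)$ be positive.
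Suppose that $v(\cdot,t_1)\le k(t_1)$ a.e.\ in $K_\rho(x_o)$ and that, for
a.e.\ $t$,
\begin{gather}
 \esssup_{K_\rho(x_o)}\,(u-\varphi(k))_+
 +\rho^{2s}\int_{\R^N\setminus K_\rho(x_o)}
   \frac{(u-\varphi(k))_+}{|y-x_o|^{N+2s}}\dd y\le\delta(t),\label{b1}\\
 k'(t)\ge\esssup_{K_\rho(x_o)}f(\cdot,t)
   -\frac{c_o}{\rho^{2s}}\fint_{K_\rho(x_o)}(u-\varphi(k))_-\dd y .\label{b2}
\end{gather}
Then, for every $t\in[t_1,t_2]$,
\[
 v(\cdot,t)\le k(t)+\frac{2\Lambda}{\rho^{2s}}\int_{t_1}^t\delta(t')\dd t'
 \qquad\text{a.e. in }K_{\rho/2}(x_o).
\]
\end{proposition}
\begin{proof}
By translation and scaling, let $x_o=0$ and $\rho=1$. With
$b\ge2^{N+3}$ and $\Lambda$ to be chosen, put
\begin{gather*}
 \tau(t)=\int_{t_1}^t\delta(t')\dd t',\qquad
 k_n=k+(2-2^{-n})\Lambda\tau,\qquad a_n=|K_1|b^{-n},\\
 r_n=\tfrac12+2^{-n-1},\qquad \tilde r_n=\tfrac12(r_n+r_{n+1}).
\end{gather*}
It suffices to prove that, for all $n\ge0$,
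\begin{equation}\label{ind}
 |\{v(\cdot,t)>k_n(t)\}\cap K_{r_n}|\le a_n\qquad
 \text{for every }t\in[t_1,t_2].
\end{equation}
This is trivial for $n=0$. Assume it for the indices $0,\dots,n$, and set
\[
 U=(u-\varphi(k_n))_+,\qquad V=(u-\varphi(k_n))_- .
\]
Since $k_n\ge k_j\ge k$ for $j\le n$, we have $U\le(u-\varphi(k))_+$,
$V\ge(u-\varphi(k))_-$, and
\begin{equation}\label{mass}
 \int_{K_{r_j}}U\dd x\le\delta a_j\qquad(0\le j\le n).
\end{equation}
Let $r_{n+1}\le r<r'\le\tilde r_n$. Choose $\zeta$ equal to one on $K_r$,
supported in $K_{(r+r')/2}$, with $|D\zeta|\le4/(r'-r)$. Let $p$ be given
by \eqref{rank} with $w=v-k_n$ and $a=a_n$.

\smallskip\noindent\textit{Step 1: the spatial term.}
Fix a time. As $u=\varphi(k_n)+U-V$ and $pV=0$,
\begin{align*}
 \E_t(u,p\zeta)&=\E_t(U,p\zeta)+\iint(p\zeta)(x)V(y)K\dd x\dd y\\
 &\ge\E_t(U,p\zeta)+c_o\fint_{K_1}(u-\varphi(k))_-\dd y\int p\zeta\dd x,
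\end{align*}
where $c_o=\min\{\frac12,2^{-N-2s}C_o|K_1|\}$. Both $U$ and $p$ are
nondecreasing functions of $v$. Separating $K_{r'}\times K_{r'}$ from its
complement, we therefore get
\begin{align*}
 \E_t(U,p\zeta)\ge{}&\frac{C_o}2\mathcal D_r(U,p)
   -\frac C{r'-r}\mathcal F_{r'}(U)\\
 &-\int(p\zeta)(x)\int_{\R^N\setminus K_{r'}}U(y)K\dd y\dd x .
\end{align*}
By \eqref{mass} and $\int p\zeta\le2a_n$, the region
$y\in K_{r_n}\setminus K_{r'}$ contributes at most
$C(r'-r)^{-N-2}\delta a_n^2$ to the last integral.

Now let $x\in\supp\zeta$. If $y\in K_{r_j}\setminus K_{r_{j+1}}$ with
$j<n$, then $|x-y|\ge2^{-j-4}$. If $y\notin K_1$, then $|x-y|\ge|y|/8$.
Hence \eqref{b1} and \eqref{mass} give
\[
 \int_{\R^N\setminus K_{r_n}}U(y)K\dd y
 \le C\delta\Bigl(1+\sum_{j<n}2^{j(N+2)}a_j\Bigr)\le\Lambda_o\delta ,
\]
where $\Lambda_o$ is independent of $n$, $\Lambda$ and $b\ge2^{N+3}$.

\smallskip\noindent\textit{Step 2: the energy bound.}
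Take $\Lambda\ge\Lambda_o$. Since $k_n'\ge k'+\Lambda\delta$, condition
\eqref{b2} shows that $\int(f-k_n')p\zeta\dd x$ absorbs both multiples of
$\int p\zeta\dd x$ found in Step 1. Fix $t\in(t_1,t_2]$ and put
$X(r)=\int_{t_1}^t\mathcal F_r(U)\dd t'$. This function of $r$ is bounded
because $u\in L^2(t_1,t_2;W^{s,2}(K_1))$. Proposition~\ref{energy} on
$[t_1,t]$ gives
\begin{equation}\label{cacc}
 \int_{K_r}(v-k_n)_+(x,t)\dd x
 +\frac{C_o}2\int_{t_1}^t\mathcal D_r(U,p)\dd t'
 \le\frac{CX(r')}{r'-r}+\frac{Ca_n^2\tau(t)}{(r'-r)^{N+2}} .
\end{equation}

At each time, the restrictions of $U$ and $p$ to $K_r$ satisfy
\eqref{rank-prop} with $a=a_n$. Indeed, if $U(x)>U(y)=0$, then
$p(x)-p(y)\ge1$, which implies both conditions. If $U(x)>U(y)>0$, then
\[
 p(x)-p(y)=\frac1{a_n}\int\bigl[\Theta(w(z)-w(y))-\Theta(w(z)-w(x))\bigr]
 \zeta(z)\dd z .
\]
The bracket is nonnegative, and it is at least $\frac12$ where
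$U(y)<U(z)\le U(x)$.

Apply Lemma~\ref{flux} with $\epsilon$ a small multiple of $r'-r$,
integrate in time, and use \eqref{cacc}. With $\nu=N+2+1/s$, we obtain
\[
 X(r)\le\tfrac12X(r')+C(r'-r)^{-\nu}a_n^{1+\chi}\tau(t).
\]
This inequality no longer involves $\zeta$ or $p$. For
$\hat r_n=\frac12(r_{n+1}+\tilde r_n)$, Lemma~\ref{iter} yields
$X(\hat r_n)\le C2^{n\nu}a_n^{1+\chi}\tau(t)$. Using \eqref{cacc} once
more, with $r=r_{n+1}$ and $r'=\hat r_n$, we arrive at
\[
 \int_{K_{r_{n+1}}}(v-k_n)_+(x,t)\dd x
 \le C2^{n(\nu+1)}a_n^{1+\chi}\tau(t).
\]

\smallskip\noindent\textit{Step 3: closing the induction.}
Since $k_{n+1}-k_n=2^{-n-1}\Lambda\tau$, it follows that
\[
 |\{v(\cdot,t)>k_{n+1}(t)\}\cap K_{r_{n+1}}|
 \le\frac C\Lambda\bigl(2^{\nu+2}b^{-\chi}\bigr)^na_n ,
\]
with $C$ independent of $b$ and $\Lambda$. Choose $b$ with
$b^\chi\ge2^{\nu+2}$, and then $\Lambda\ge\max\{\Lambda_o,Cb\}$. The
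right-hand side is now at most $a_{n+1}$. At $t=t_1$ the set has measure
zero. This proves \eqref{ind} for $n+1$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{modulus}(i)}\label{sec:main}

Passing to $M^{-1}u(x_o+\rho x,t_o+Ht)$, we may assume $(x_o,t_o)=(0,0)$
and $M=\rho=H=1$. Until Section~\ref{sec:cont} we do not use continuity.
Instead, we assume that $x_o$ is a Lebesgue point of $v(\cdot,t_o)$ with
value $v(x_o,t_o)$, and we prove the estimates for every $t$ and
a.e.\ $x$.

\subsection{Reduction of oscillation}
We shall fix $\vartheta,\varepsilon_o,\lambda,\eta\in(0,\frac12]$ in this
order, in terms of the data. We then take $\alpha\in(0,1)$ such that
\[
 \lambda^\alpha\ge1-\eta,\qquad \alpha\Gamma\le2s .
\]
By the second condition, $r^{-2s}\max\{|F(t)|,\omega(r)\}^{m-1}$ is
nonincreasing in $r$. It equals one at $r=1$. Thus \eqref{clock} defines a
nondecreasing function $h$ with $h(1)=1$. Put
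\[
 w=v-F,\quad r_j=\lambda^j,\quad\omega_j=\omega(r_j),\quad h_j=h(r_j),
 \quad\kappa_j(t)=\max\{|F(t)|,\omega_j\}^{m-1}.
\]
Admissibility gives $(1-\eta)\omega_j\le\omega_{j+1}\le\omega_j$. We
construct closed intervals $J_0\supset J_1\supset\cdots$ such that
\begin{equation}\label{nest}
 |J_j|=4\omega_j,\qquad
 w(\cdot,t)\in J_j\ \text{ a.e. in }K_{r_j}\quad\text{for all }t\in[-h_j,0].
\end{equation}
The Lebesgue point assumption forces $0\in J_j$. Consequently, for
$r_{j+1}<r\le r_j$, \eqref{nest} implies $|w|\le4\omega_j\le8\omega(r)$ in
$K_r\times[-h(r),0]$. This is \eqref{concl}.

Take $J_0=[-2,2]$, and note that $w\in J_0$ in all of
$\R^N\times[-1,0]$. Suppose that $J_0,\dots,J_j$ have been constructed.
Abbreviate $r_j,\omega_j,\kappa_j$ by $r,\omega,\kappa$. Let $\mu$ be the
midpoint of $J_j$ and $\mu^+=\mu+2\omega$ its right endpoint. Both are at
most $4\omega$ in absolute value.

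\smallskip\noindent\textit{Step 1: the moving level.}
The function $\ell(t)=r^{-2s}\int_t^0\kappa\dd t'$ decreases strictly from
$1$ to $0$ on $[-h_j,0]$. Define $t_1$ by $\ell(t_1)=\vartheta$, and set
\[
 e(t)=\frac{|\{w(\cdot,t)\le\mu\}\cap K_r|}{|K_r|},\qquad
 g(t)=\|f(\cdot,t)-F'(t)\|_{L^\infty(K_r)} .
\]
After changing the signs of $u$, $f$, $F$ and the intervals if necessary,
we may assume
\begin{equation}\label{half}
 r^{-2s}\int_{t_1}^0e\kappa\dd t\ge\frac\vartheta2 .
\end{equation}
With $c_1=c_oc_q<1$, define on $[t_1,0]$
\[
 k(t)=F(t)+\mu^++\int_{t_1}^t\bigl(g-c_1\omega r^{-2s}e\kappa\bigr)\dd t'.
\]
Then $v(\cdot,t_1)\le k(t_1)$ in $K_r$, and
\begin{equation}\label{k-low}
 k\ge F+\mu^+-\vartheta\omega\ge F+\mu+\omega .
\end{equation}
By Lemma~\ref{alg},
\[
 \fint_{K_r}(u-\varphi(k))_-\dd y
 \ge e\,\bigl[\varphi(F+\mu+\omega)-\varphi(F+\mu)\bigr]
 \ge c_qe\,\omega\kappa .
\]
Since $F'+g\ge f$ in $K_r$, condition \eqref{b2} holds on $K_r$.

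\smallskip\noindent\textit{Step 2: the tail estimate.}
Wherever $w\le\mu^+$, Lemma~\ref{alg} and \eqref{k-low} give
$(u-\varphi(k))_+\le C\vartheta^\gamma\omega\kappa$. This covers $K_r$,
and all of $\R^N$ if $j=0$.

For $1\le l\le j$, consider the annulus
$K_{r_{j-l}}\setminus K_{r_{j-l+1}}$, replaced by
$\R^N\setminus K_{r_1}$ when $l=j$. There $w\in J_{j-l}\supset J_j$ during
$[t_1,0]$. Therefore
\[
 w\le\mu^++4(\omega_{j-l}-\omega_j)\le\mu^++d_l\omega,\qquad
 d_l=4\bigl((1-\eta)^{-l}-1\bigr),
\]
and Lemma~\ref{alg} gives
$(u-\varphi(k))_+\le C\omega\kappa(\vartheta^\gamma+d_l^\gamma+d_l^\Gamma)$.
As $\lambda\le\frac12$, the left-hand side of \eqref{b1} for the ball
$K_r$ is at most
\[
 C\omega\kappa\bigl(\vartheta^\gamma+\Sigma(\eta)\bigr),\qquad
 \Sigma(\eta)=\sum_{l\ge1}4^{-s(l-1)}\bigl(d_l^\gamma+d_l^\Gamma\bigr).
\]
By dominated convergence, $\Sigma(\eta)\to0$ as $\eta\downarrow0$. We
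require $\Sigma(\eta)\le\vartheta^\gamma$. Then \eqref{b1} holds with
$\delta=C\vartheta^\gamma\omega\kappa$, where $C$ does not depend on the
parameters being chosen.

\smallskip\noindent\textit{Step 3: choice of the parameters.}
If $\ell(t)\le\vartheta/4$, then \eqref{half} gives
$r^{-2s}\int_{t_1}^te\kappa\dd t'\ge\vartheta/4$. For such $t$,
Proposition~\ref{barrier} and \eqref{hyp} yield
\[
 w(\cdot,t)\le\mu^++\Bigl(\varepsilon_o-\frac{c_1\vartheta}4
       +C\vartheta^{1+\gamma}\Bigr)\omega\qquad\text{a.e. in }K_{r/2}.
\]
Fix $\vartheta$ with $C\vartheta^\gamma\le c_1/16$, and set
$\varepsilon_o=c_1\vartheta/16$. Next fix $\lambda$ with
$2^\Gamma\lambda^{2s}\le\vartheta/4$. Finally fix
$\eta\le c_1\vartheta/32$ with $\Sigma(\eta)\le\vartheta^\gamma$.

Since $\kappa_j\le2^\Gamma\kappa_{j+1}$, we have
$\ell(-h_{j+1})\le2^\Gamma\lambda^{2s}\le\vartheta/4$. Hence
\[
 w\le\mu^+-4\eta\omega_j\qquad\text{in }K_{r_{j+1}}\times[-h_{j+1},0].
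\]
Let $J_{j+1}$ be the interval of length $4\omega_{j+1}$ with the same left
endpoint as $J_j$. It satisfies \eqref{nest} because
$\omega_{j+1}\ge(1-\eta)\omega_j$. The induction is complete.

\subsection{An explicit modulus of continuity}
Let $a$, $\Phi$ and $r(h)$ be as in Theorem~\ref{modulus}. The function
$\max\{|a|,\Phi\}$ is $\beta$-admissible, and $\beta\le\frac14$. Hence
\begin{equation}\label{r-mono}
 h\longmapsto h^{-1/2}r(h)^{2s}\quad\text{is nondecreasing.}
\end{equation}
In particular, $h\mapsto r(h)$ is a continuous increasing bijection of
$(0,1]$. Define $\omega(r(h))=\Phi(h)$. For $h<h'$,
\[
 1\le\frac{\Phi(h')}{\Phi(h)}\le\Bigl(\frac{h'}h\Bigr)^\beta
 \le\Bigl(\frac{r(h')}{r(h)}\Bigr)^{4s\beta},
\]
so $\omega$ is $\alpha$-admissible. With $F\equiv a$, the function defined
by \eqref{clock} is the inverse of $h\mapsto r(h)$. Condition \eqref{hyp}
follows from \eqref{f-bound} and $C_*G\le\Phi$. Thus \eqref{concl} gives
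\eqref{mod-v}.

We turn to \eqref{mod-u}. If $m\le1$, take $h=r^{2s}$. Then $r(h)\ge r$,
and $|u-\varphi(a)|\le C|v-a|^m$ gives the claim. If $m>1$, choose $h$
with $r(h)=r$. Then $h\ge r^{2s}$, and \eqref{power} and \eqref{mod-v}
give, in $K_r\times[-h,0]$,
\[
 |u-\varphi(a)|\le C\Phi(h)\max\{|a|,\Phi(h)\}^{m-1}
 =Cr^{2s}\,\frac{\Phi(h)}h\le C\Phi(r^{2s}).
\]

\subsection{The continuous representative}\label{sec:cont}
Given a point of $E_T$, choose $Q$ around it, then $M$ with
$M^q\ge\esssup_Q|u|^q+C_*\Tail(u;Q)$, and then $\rho$ so small that
\eqref{setting} holds for all nearby $(x_o,t_o)$. Apply \eqref{mod-v} with
$\Phi_*$ from Remark~\ref{least} at the Lebesgue points of each time slice.

By \eqref{split} and the integrability of $\mathsf T$, we have
$\Phi_*(h)\to0$ as $h\downarrow0$, uniformly in the base point. For fixed
$h$, the radius $r(h)$ is bounded below uniformly as well. So the
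essential oscillation of $v(\cdot,t)$ on small balls tends to zero locally
uniformly. The averages $\fint_{K_r(x)}v(y,t)\dd y$ are continuous in
$(x,t)$, and they converge locally uniformly as $r\downarrow0$. Their
limit is a continuous representative of $v$. For this representative the
Lebesgue point assumption is automatic, and all estimates hold everywhere.
Theorems~\ref{main} and \ref{modulus}(i) are proved.\qed

\section{Proof of Theorem~\ref{space}}\label{sec:space}

\subsection{Sufficiency}
Assume \eqref{off}. For a.e.\ $t$, the function $f(\cdot,t)$ has a
continuous representative satisfying
\[
 |f(x,t)-f(x_o,t)|\le L\sigma(|x-x_o|/R)\,\mathsf T(t).
\]
Put
\[
 F(t)=v(x_o,t_o)-\int_t^{t_o}f(x_o,\tau)\dd\tau,\qquad
 \omega(r)=M^q\sigma(r/\rho).
\]
If $M^q\ge\esssup_Q|u|^q+(2^{N+2s}C_1+L/\varepsilon_o)\Tail(u;Q)$, then
$|F|\le M^q$ and \eqref{hyp} holds.

In the normalization $M=\rho=1$ we have
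$r^\alpha\le\max\{|F|,\omega(r)\}\le1$. The integrand in \eqref{clock} is
therefore at most $r^{-\alpha}$, and $h(r)\ge r^{2s+\alpha}\ge r^3$.
Theorem~\ref{main} now gives \eqref{structure}, which is part (i).

Taking $t=t_o$ and varying the base point proves the ``if'' parts of (ii)
and (iii). For (iii), note that an exponent in \eqref{off} can always be
lowered below $\alpha$, and that $\varphi$ and its inverse are locally
H\"older continuous.

\subsection{An existence lemma}

\begin{lemma}\label{exist}
Let $E$ be a ball, and let $f\ge0$ satisfy
$b=\int_0^T\|f(\cdot,t)\|_{L^\infty(E)}\dd t<\infty$. There exists
$w\in C([0,T];L^2(E))\cap L^2(0,T;W_0^{s,2}(E))$ with $0\le w\le b$ that
solves $\partial_tw+\mathscr L\varphi(1+w)=f$ weakly in $E_T$.
\end{lemma}
\begin{proof}
Choose $\psi\in C^1(\R)$ with $\psi=\varphi(1+\cdot)$ on $[0,b]$ and with
$\psi'$ between two positive constants. For $z\in L^2(E_T)$, extended by
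zero, put
\[
 K^z(x,y,t)=K(x,y,t)\int_0^1\psi'\bigl(\lambda z(x,t)
      +(1-\lambda)z(y,t)\bigr)\dd\lambda .
\]
This kernel satisfies \eqref{kernel} with constants independent of $z$.
By the variational theory of linear parabolic equations, the linear
problem with kernel $K^z$, source $f$, and zero initial and exterior data
has a unique solution $\mathcal Sz$ in the stated class. Its norm in that
class, and the norm of $\partial_t\mathcal Sz$ in
$L^1(0,T;W_0^{s,2}(E)^*)$, are bounded independently of $z$.

By the Aubin--Lions--Simon lemma, $\mathcal S$ has relatively compact
range in $L^2(E_T)$. The energy estimate for the difference of two
solutions and dominated convergence show that $\mathcal S$ is continuous.
Schauder's theorem gives a fixed point $w$, which solves
$\partial_tw+\mathscr L\psi(w)=f$. Testing the linear equation with $w_-$
and with $(w-\int_0^t\|f\|_{L^\infty(E)}\dd t')_+$ shows that
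$0\le w\le b$.
\end{proof}

\subsection{Necessity}
Suppose that the condition on $K$ in (ii) or (iii) fails for some ball
$K_R$, centered at the origin after translation, and some interval
$I=(T_1,T_2)$. Put $\sigma_j=\sigma$ in case (ii), and
$\sigma_j(r)=r^{1/j}$ in case (iii). Then \eqref{off} fails with $L=4^j$
and modulus $\sigma_j$, for every $j\ge1$. We transfer this failure to a
single solution by means of short exterior pulses.

Let $E=K_{3R/4}$ and $\widehat K(x,y,t)=|y|^{N+2s}K(x,y,t)$. This function
is bounded for $x\in E$ and $|y|>R$. For each $j$, choose a quadruple
$(x_j,x_j',y,t)$ violating \eqref{off} such that $(x_j,y,t)$ and
$(x_j',y,t)$ are Lebesgue points of $\widehat K$. Interchange $x_j$ and
$x_j'$ if necessary, and set $\delta_j=\sigma_j(|x_j-x_j'|/R)>0$.

Averaging near these two points, we find a small ball
$A_j\subset\R^N\setminus K_R$, a set $S_j\subset I$ of positive measure,
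and a standard mollifier $\psi_j$ with the following properties. The
translates $\psi_j(\cdot-x_j)$ and $\psi_j(\cdot-x_j')$ are supported in
$K_{R/2}$, and $\phi_j=\psi_j(\cdot-x_j)-\psi_j(\cdot-x_j')$ satisfies
\begin{equation}\label{pulse}
 \int\phi_j(x)\fint_{A_j}\widehat K(x,y,t)\dd y\dd x>4^j\delta_j
 \qquad\text{for }t\in S_j .
\end{equation}
Choose pairwise distinct density points $t_j$ of the sets $S_j$. From now
on, keep only an infinite set of indices along which $t_j$ is strictly
monotone. We can then choose pairwise disjoint open intervals
$I_j\subset I$ with $t_j\in I_j$ and
\[
 |I_j|^{1/2}[\phi_j]_{W^{s,2}(\R^N)}\le\delta_j .
\]
Define
\[
 g(y,t)=\sum_j2^{-j}\,\frac{\mathbf 1_{I_j\cap S_j}(t)}{|I_j\cap S_j|}\,
      \frac{\mathbf 1_{A_j}(y)}{|A_j|}\,|y|^{N+2s},\qquad
 f_g(x,t)=\int K(x,y,t)g(y,t)\dd y .
\]
Then $\iint g\,|y|^{-N-2s}\dd y\dd t\le1$, so Lemma~\ref{exist} applies to
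$f_g$. With the resulting $w$, the function $u=\varphi(1+w)+g$ is a local
weak solution to \eqref{eq}. It is bounded in $E_T$, where $v=1+w$.

Test the equation with $\phi_j$ on $I_j$. By \eqref{pulse} and the
Cauchy--Schwarz inequality,
\[
 \int v\phi_j\dd x\Big|_{\inf I_j}^{\sup I_j}
 \ge2^j\delta_j-C|I_j|^{1/2}[\phi_j]_{W^{s,2}(\R^N)}\ge(2^j-C)\delta_j ,
\]
where $C$ may depend on $w$ but not on $j$.

Suppose that $u$ had the regularity asserted in (ii) or (iii). By
compactness, there would be a constant $C'$ such that, for all large $j$,
\[
 |v(x,t)-v(x',t)|\le C'\sigma_j(|x-x'|/R)\qquad
 \text{for }x,x'\in K_{R/2},\ t\in\overline I .
\]
Then $|\int v\phi_j\dd x|\le C'\delta_j$ on $\overline I$, and so
$2^j-C\le2C'$ for infinitely many $j$. This contradiction completes the
proof.\qed

\section{Proof of Theorem~\ref{modulus}(ii)}\label{sec:sharp}

We may assume $a\ge0$. We shift the time interval to $(-2,2)$ and take
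$\bar x=x_o=0$, $t_o=0$, $Q=K_R\times(-1,0)$ and $E=K_{2R}$. The numbers
$R\ge2$ and $\epsilon\in(0,\frac12]$ are fixed at the end, and the
constants $C$ below do not depend on them.

\smallskip\noindent\textit{Step 1: the profile.}
Put
\[
 h_j=16^{-j},\quad r_j=r(h_j),\quad\Phi_j=\Phi(h_j),\quad
 d_j=\Phi_j-\Phi_{j+1},\quad u_j=\varphi(a+\epsilon\Phi_j).
\]
Then $\Phi_{j+1}\ge\frac12\Phi_j$, and $r_{j+1}\le\frac12r_j$ by
\eqref{r-mono}. Moreover,
\begin{equation}\label{incr}
 u_j-u_{j+1}\le C\epsilon d_j(a+\epsilon\Phi_j)^{m-1}
 \le C\epsilon^\gamma d_j\,r_j^{2s}/h_j .
\end{equation}
Let $\zeta\in C_c^\infty(K_1;[0,1])$ equal one on $K_{1/2}$. Let
$\xi_j(t)$ equal one for $|t|\le h_{j+1}$, vanish for $|t|\ge h_j$, and be
affine in $|t|$ in between. Define
\[
 z(x,t)=\sum_{j\ge0}(u_j-u_{j+1})\,\xi_j(t)\,\zeta(x/r_j),\qquad
 \bar u=u_0-z .
\]
The series converges uniformly, and it is a finite sum for $t\ne0$. We
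have $0\le\bar u\le1$ and $\bar u(0,0)^q=a$.

Let $h_j\le h\le h_{j-1}$. At the point $(0,-h)$, and at the points
$(x,0)$ with $|x|=r(h)$, all terms of index at least $j$ vanish. At these
points, therefore,
\begin{equation}\label{lower}
 \bar u^q-a\ge\epsilon\Phi_j\ge\tfrac12\epsilon\,\Phi(h).
\end{equation}

\smallskip\noindent\textit{Step 2: the kernel.}
Put $\bar C=\frac12(C_o+C_1)$, $c_*=\frac14(C_1-C_o)$ and
$A_\pm=K_R(\pm LRe_1)$. Given a measurable function $\Xi(x,t)$ with
$|\Xi|\le1$, define
\[
 K(x,y,t)=K(y,x,t)=\frac{\bar C\pm c_*\Xi(x,t)}{(LR)^{N+2s}}
 \qquad\text{for }x\in E,\ y\in A_\pm,
\]
and $K=\bar C|x-y|^{-N-2s}$ for all other pairs. If $L>4$ is large in
terms of the data, then \eqref{kernel} holds. For $x\in E$, the value
$\mathscr Lz(x,t)$ does not depend on $\Xi$. Indeed, $z$ vanishes on
$A_\pm$, and $\int_{A_+\cup A_-}K\dd y$ is independent of $\Xi$.

\smallskip\noindent\textit{Step 3: the exterior values.}
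Let $f_0=\partial_t\bar u^q-\mathscr Lz$ in $E\times(-2,2)$. We have
$|\mathscr L\zeta(\cdot/r_j)|\le Cr_j^{-2s}$ in $E$. For
$h_{j+1}<|t|<h_j$, the derivative $\partial_t\bar u$ is supported in
$K_{r_j}$, where $u_{j+1}\le\bar u\le u_j$. By the first inequality in
\eqref{incr}, $|\partial_t\bar u^q|\le C\epsilon d_j/h_j$ at these times.
Together with the second inequality in \eqref{incr}, this gives
\[
 |\partial_t\bar u^q|+|\mathscr Lz|\le g(t):=
 C\epsilon^\gamma\sum_{j\ge0}\frac{d_j}{h_j}\mathbf 1_{\{|t|<h_j\}} .
\]
We have $\sum_{h_j\le h}d_j\le\Phi(h)$, and $d_j\le(h_j/h)^\beta\Phi(h)$
when $h_j>h$. Therefore
\begin{equation}\label{g-int}
 \int_{-h}^hg\dd t\le C\epsilon^\gamma\sum_{j\ge0}d_j\min\{1,h/h_j\}
 \le C\epsilon^\gamma\Phi(h)\qquad(0<h\le1).
\end{equation}
Now choose $\Xi=f_0/g$, with $\Xi=0$ where $g=0$, and set
\[
 u=\bar u+\frac{(LR)^{N+2s}}{2c_*|K_R|}\,g(t)
      \bigl(\mathbf 1_{A_+}-\mathbf 1_{A_-}\bigr).
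\]
In $E$ we have $\mathscr Lu=-\mathscr Lz-g\,\Xi=-\partial_t\bar u^q$.
Furthermore,
\[
 [z(\cdot,t)]^2_{W^{s,2}(\R^N)}\le C\int z\,\mathscr Lz\dd x\le Cg(t).
\]
Since $g$ is integrable and $\bar u$ is continuous, $u$ is a local weak
solution in $E\times(-2,2)$, and $|u|\le1$ there.

Finally, \eqref{g-int} and $h\le\Phi(h)$ give
\[
 G(h)\le CR^{-2s}h+C\int_{-h}^0g\dd t
 \le C\bigl(R^{-2s}+\epsilon^\gamma\bigr)\Phi(h).
\]
Choose $R$ large and $\epsilon$ small, in terms of the data, so that
$C_*G\le\Phi$. All hypotheses of Theorem~\ref{modulus}(i) then hold, and
\eqref{lower} is the asserted lower bound.\qed

\end{document}
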